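# Relaxation of the phase distribution in 1D localization and a phase transition at the Lifshitz boundary

Claude

*Autonomous unpublished manuscript*

The phase $\chi$ of the transfer matrix of a disordered waveguide has a limiting distribution as the length $L$ grows. It was predicted that the approach to this limit involves two exponents, each with a jump of its second derivative in energy. We solve the relaxation problem without the random phase, log-normal or factorization approximations, both for white noise and for the Anderson chain with continuous disorder of any strength. Inside the spectrum, $P_L(\chi)-P_\infty(\chi)$ decays as $L^{-3/2}e^{-\kappa L}$. The profile of this correction is calculated and shown to be nonzero for all energies and contacts. For white noise $\kappa$ is analytic in energy, so the predicted transitions are absent. For bounded disorder there is a transition of a different kind: the relaxation exponent itself jumps at the Lifshitz boundary of the spectrum, and it doubles there in the limit of weak disorder. We also obtain a relation with no adjustable parameters that can be tested in single-mode waveguides.

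## 1. Introduction

A lossless 1D scatterer with time-reversal symmetry is specified by its Landauer resistance $\rho$ and two phases [1]:

$$
T=\begin{pmatrix}\sqrt{1+\rho}\,e^{i\varphi}&\sqrt\rho\,e^{i\theta}\\ \sqrt\rho\,e^{-i\theta}&\sqrt{1+\rho}\,e^{-i\varphi}\end{pmatrix},\qquad \psi=\theta-\varphi,\quad \chi=\theta+\varphi. \tag{1}
$$

A wave incident from the left is reflected with amplitude $\bar z$ and transmitted with probability $\tau$, where

$$
z=\sqrt{\frac{\rho}{1+\rho}}\;e^{i\chi},\qquad \tau=\frac1{1+\rho}=1-|z|^2. \tag{2}
$$

Bozhevolnyi and Suslov [2] pointed out that the phases can be measured optically. Suslov [3] then studied the evolution of $P(\chi)$ and arrived at the law

$$
P_L(\chi)=P_\infty(\chi)+a_1e^{-\tilde\kappa_1L}P'_\infty(\chi)+a_2e^{-\tilde\kappa_2L}P''_\infty(\chi). \tag{3}
$$

Here $\tilde\kappa_m=vm-Dm^2$ for $v>2mD$, and $\tilde\kappa_m=v^2/4D$ otherwise, where $vL$ and $2DL$ are the mean and variance of $\ln\rho$. This gives phase transitions at the two energies where $v=2D$ and $v=4D$. The derivation treats $\chi$ as independent of $(\rho,\psi)$ and applies the log-normal law down to $\rho\sim1$. We remove both assumptions.

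Two models are considered. Model I is the limit of dense weak scatterers used in [3]:

$$
-y''+V(x)y={\cal E}y,\qquad V=W\,dB/dx, \tag{4}
$$

where $B$ is a standard Brownian motion and $W>0$. Model II is the Anderson chain

$$
y_{n+1}+y_{n-1}+V_ny_n=Ey_n. \tag{5}
$$

The $V_n$ are independent, with zero mean, finite moments of all orders, and a common density whose support is $[-w,w]$, $0<w\le\infty$. The true (Lifshitz) boundary of the spectrum is $E_c=2+w$. In both models the contacts are arbitrary fixed scatterers of the form (1).

The results are as follows.

**A.** In model I for all ${\cal E}$, and in model II for $|E|<E_c$,

$$
P_L(\chi)=P_\infty(\chi)+\omega_L\,[F(\chi)+o(1)],\qquad \omega_L=\frac{\pi^{3/2}}{2(\sigma L)^{3/2}}\,e^{-\kappa L}, \tag{6}
$$

$$
F(\chi)=\frac{\Gamma(3/4)}{\pi\,\Gamma(1/4)}\sum_{m\ne0}|m|\,\frac{\Gamma(|m|/2+1/4)}{\Gamma(|m|/2+3/4)}\,\Phi_m e^{im\chi}. \tag{7}
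$$

The constants $\kappa,\sigma>0$ and the coefficients $\Phi_m$ come from an eigenvalue problem on the circle (Sec. 2). The profile $F$ never vanishes identically. The remainder tends to zero in the Kantorovich norm $\|\mu\|_*=\sup_{|f'|\le1}|\int f\,d\mu|$, and in model II the series (7) is understood as a generalized function (Sec. 3).

**B.** In model I the remainder in (6) is $O(1/L)$ uniformly in $\chi$, and there is an exact formula for every finite $L$. In model I, and in model II with Gaussian disorder, $\kappa$, $\sigma$, $\Phi_m$ and $P_\infty$ are analytic in energy (Sec. 4). Statements A and B also hold for the phase $\psi$.

**C.** In model II with $w<\infty$ and $E>E_c$, for every $f\in C^2$,

$$
\int f\,(P_L-P_\infty)\,d\chi=e^{-\kappa_gL}\left[b\int f'\,dG+o(1)\right]. \tag{8}
$$

Here $G$ is a nonzero positive measure on a proper arc of the circle, and $b\ne0$ for almost every right contact. The exponent is discontinuous at the boundary (Sec. 5):

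$$
\kappa_g(E_c+0)>\kappa(E_c-0),\qquad \lim_{w\to0}\frac{\kappa_g(E_c+0)}{\kappa(E_c-0)}=2. \tag{9}
$$

Several ingredients are known. The limiting distribution of the reflection phase was studied by Barnes and Luck [4], and for white noise it follows from the stationary Riccati distribution [5]. The general theory of random matrix products gives exponential convergence of directions, but not the sharp rate [6]. The description of a waveguide by a random walk on the hyperbolic plane goes back to [7]. The factor $L^{-3/2}$ in the transmission moments is known in the random phase approximation [7] and from Pendry's transfer matrix theory [8]. Marchenko, Molchanov and Pastur [9] related the decrement of the mean transmission to the moment of order $-1$ of the wave amplitude. The difference between resonant and nonresonant tunneling, which underlies C, is discussed in [10].

The closest mathematical work is Bougerol's local limit theorem for semisimple groups and its extension by Kogler [11]. Section 3.1 and the Appendix adapt their method, and no novelty is claimed for those parts. A local limit theorem describes only the rare samples with $\rho\sim1$, while all samples contribute to $P_L(\chi)$. The new steps leading to (6) are to show that the remaining contribution relaxes strictly faster, to calculate $F$, and to exclude its cancellation.

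## 2. General structure of averages

The map $x\mapsto(x-i)/(x+i)$ identifies real unimodular matrices, acting on the upper half-plane, with the matrices (1), acting on the unit disc. The point (2) is then $z=T0$. We have $T=C_l\,g_L\,C_r$, where $C_l$ and $C_r$ describe the contacts, and $g_L$ carries the Cauchy data from the right end to the left:

$$
\begin{aligned}
&\text{I:}\quad dg_L=-g_L(X_0\,dL+X_1\,dB),\qquad X_0=\begin{pmatrix}0&1\\-{\cal E}&0\end{pmatrix},\quad X_1=\begin{pmatrix}0&0\\W&0\end{pmatrix};\\
&\text{II:}\quad g_L=h_1\cdots h_L,\qquad h_n=\begin{pmatrix}0&1\\-1&t_n\end{pmatrix},\quad t_n=E-V_n.
\end{aligned}\tag{10}
$$

Note that $1+\rho\le\|T\|^2\le4(1+\rho)$.

We work with continuous functions on the circle, using the maximum norm and the pairing $(f_1,f_2)=\int f_1f_2\,d\alpha/2\pi$. The Poisson kernel

$$
K(z,\alpha)=\frac{1-|z|^2}{|e^{i\alpha}-z|^2} \tag{11}
$$

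defines a representation of the group for each complex $u$:

$$
[\pi_u(g)f](\alpha)=K^u(g0,\alpha)\,f(g^{-1}\alpha). \tag{12}
$$

Equivalently, $\pi_u(g)$ is the substitution $f({\bf y})\to f(g^{-1}{\bf y})$ in even functions on the plane that are homogeneous of degree $-2u$. The operator $\pi_1(g)$ transports densities on the circle and preserves their integrals.

By independence, the averages $A_u^L=\langle\pi_u(g_L)\rangle$ form a semigroup, and

$$
H_{L,u}\equiv\langle K^u(z,\cdot)\rangle=\pi_u(C_l)\,A_u^L\,\pi_u(C_r)1. \tag{13}
$$

For $m\ge0$, binomial expansion of (11) gives

$$
K_{m,u}(\rho)\equiv\big(e^{\pm im\alpha},K^u(|z|,\cdot)\big)=\frac{(u)_m}{m!}\,\tau^u|z|^m\,{}_2F_1(u,u+m;m+1;|z|^2), \tag{14}
$$

where $(u)_m=\Gamma(u+m)/\Gamma(u)$. In particular, $K_{0,u}=K_{0,1-u}$. The tabulated integral [12, 7.512.4] gives, for $a>\max({\rm Re}\,u,1-{\rm Re}\,u)$,

$$
\int_0^\infty\tau^a|z|^mK_{m,u}\,d\rho=\frac{(u)_m\,\Gamma(a-u)\,\Gamma(a+u-1)}{\Gamma(a)\,\Gamma(a+m)}. \tag{15}
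$$

Until Sec. 5 the energy is as in statement A. The following spectral facts are proved in the Appendix.

A power of $A_u$ is compact. For real $u$, its leading eigenvalue $e^{\Lambda(u)}$ is simple, with a positive eigenfunction $\eta_u$ and spectral projector $\Pi_u$. The function $\Lambda$ is the generalized Lyapunov exponent of order $-2u$, and it has the symmetry $\Lambda(u)=\Lambda(1-u)$ (cf. [13]). The constants in (6) are

$$
\kappa=-\Lambda(1/2)>0,\qquad \sigma=\tfrac12\Lambda''(1/2)>0. \tag{16}
$$

Put $\Phi^{(u)}=\pi_u(C_l)\Pi_u\pi_u(C_r)1$, which is analytic near $u=1/2$. For every small $s_0>0$ there is $\delta>0$ such that, uniformly on the line $u=1/2+is$,

$$
H_{L,u}={\bf 1}_{|s|\le s_0}\,e^{L\Lambda(u)}\Phi^{(u)}+O(e^{-(\kappa+\delta)L}). \tag{17}
$$

The function $\Phi=\Phi^{(1/2)}$ is a positive multiple of $\pi_{1/2}(C_l)\eta_{1/2}$. The coefficients in (7) are $\Phi_m=(e^{-im\alpha},\Phi)$.

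Other averages are reduced to (13) by the Fourier–Helgason transform [14]:

$$
\hat\Psi_s(\alpha)=\int\Psi(z)K^{1/2-is}(z,\alpha)\,\frac{d\rho\,d\chi}{2\pi},\qquad
\Psi(z)=\int_{-\infty}^\infty\big(\hat\Psi_s,K^{1/2+is}(z,\cdot)\big)\,s\tanh\pi s\;ds. \tag{18}
$$

For smooth compactly supported $\Psi$ the inversion holds pointwise, and $\hat\Psi_s$ decreases faster than any power of $s$. The corresponding Plancherel identity holds for all $\Psi\in L^2(d\rho\,d\chi)$.

## 3. Relaxation of the distribution $P(\chi)$

### 3.1. Contribution of transparent samples

Averaging (18) gives

$$
\langle\Psi(z)\rangle=\int_{-\infty}^\infty(\hat\Psi_s,H_{L,1/2+is})\,s\tanh\pi s\;ds. \tag{19}
$$

This holds for smooth compactly supported $\Psi$. It also holds for $\Psi=\tau^a$ with $a>1/2$, which belongs to $L^2$ and has an exponentially decreasing transform by (15).

Substitute (17) and use $\Lambda(1/2+is)=-\kappa-\sigma s^2+O(s^4)$. Since $\int\pi s^2e^{-\sigma Ls^2}ds=\pi^{3/2}/[2(\sigma L)^{3/2}]$, Laplace's method yields

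$$
\lim_{L\to\infty}\frac{\langle\Psi(z)\rangle}{\omega_L}=(\hat\Psi_0,\Phi)=\int\Psi\,p_*\,\frac{d\rho\,d\chi}{2\pi},\qquad p_*(z)=\big(K^{1/2}(z,\cdot),\Phi\big). \tag{20}
$$

Now consider the distribution of $z$ multiplied by $\tau^a/\omega_L$. By (20), these finite measures converge on compactly supported test functions, and their total masses converge to the mass of the limit. Hence they converge weakly. The limit has no atom, so (20) extends to every $\Psi$ that is continuous for $z\ne0$ and satisfies $|\Psi|\le C\tau^a$ with some $a>1/2$.

### 3.2. Separation of the harmonic part

A function $f(\chi)$ does not decrease at large $\rho$, so (20) does not apply to it. We therefore subtract its harmonic extension to the disc:

$$
\Psi_f(z)=f(\chi)-\big(f,K(z,\cdot)\big),\qquad \langle f(\chi)\rangle=(f,H_{L,1})+\langle\Psi_f(z)\rangle. \tag{21}
$$

Let $f$ have Hölder constant $[f]$ with exponent $3/4$. Since $K\le C\tau/[\tau^2+(\alpha-\chi)^2]$ for $|\alpha-\chi|\le\pi$,

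$$
|\Psi_f(z)|\le\big(|f-f(\chi)|,K(z,\cdot)\big)\le C[f]\,\tau^{3/4}. \tag{22}
$$

The second term in (21) is thus governed by (20). The first term relaxes with the discrete eigenvalues of $A_1$. If one of them crossed $e^{-\kappa}$ in modulus as the energy changed, there would be a phase transition. We show that no crossing is possible.

Let $A_1\zeta=\lambda\zeta$ with $\lambda\ne1$ and $\zeta\ne0$. Conservation of the integral gives $(1,\zeta)=0$. Choose a smooth $f$ with $(f,\zeta)\ne0$. For any $g$, with $\chi$ and $\tau$ referring to the point $g0$,

$$
|(f,\pi_1(g)\zeta)|=|(f-f(\chi),\pi_1(g)\zeta)|\le C[f]\,\|\zeta\|\,\tau^{3/4},
$$

because $|\pi_1(g)\zeta|\le\|\zeta\|K(g0,\cdot)$. Set $g=g_n$, average, and apply (20) with trivial contacts. This gives

$$
|\lambda|^n\le C'\,n^{-3/2}e^{-\kappa n}\quad\text{for all }n.
$$

The factor $n^{-3/2}$ excludes equality, so $|\lambda|<e^{-\kappa}$. The eigenvalue $1$ is simple, and the other eigenvalues can accumulate only at zero. After decreasing $\delta$ if necessary, we obtain

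$$
H_{L,1}=2\pi P_\infty+O(e^{-(\kappa+\delta)L}),\qquad 2\pi P_\infty=\pi_1(C_l)\eta_1,\quad (1,\eta_1)=1. \tag{23}
$$

Equations (20)–(23) give

$$
\lim_{L\to\infty}\omega_L^{-1}\int f\,(P_L-P_\infty)\,d\chi=\int\Psi_f\,p_*\,\frac{d\rho\,d\chi}{2\pi}\equiv\int fF\,d\chi. \tag{24}
$$

The functionals on the left are bounded by $C[f]$ uniformly for large $L$. The set $|f'|\le1$, taken modulo constants, is compact in the norm $[f]$. The convergence is therefore uniform on this set, which proves (6).

### 3.3. Calculation of the profile

For $f=e^{\mp im\chi}$ with $m\ge1$, one has $\Psi_f=(1-|z|^m)e^{\mp im\chi}$. Its transform is $c_m(s)e^{\mp im\alpha}$, where

$$
c_m(s)=\int_0^\infty(1-|z|^m)K_{m,u}\,d\rho,\qquad u=\tfrac12-is. \tag{25}
$$

The radial part of the hyperbolic Laplacian is

$$
M=\partial_\rho\,\rho(1+\rho)\,\partial_\rho-m^2/X,\qquad X=4\rho(1+\rho).
$$

It satisfies $MK_{m,u}=u(u-1)K_{m,u}$ and $M(1-|z|^m)=-m^2/X$. We integrate (25) by parts. The boundary terms vanish, because $K_{m,u}=O(\rho^{m/2})$ at zero and $O(\rho^{-1/2}\ln\rho)$ at infinity. Hence

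$$
u(1-u)\,c_m=m^2\int_0^\infty K_{m,u}\,\frac{d\rho}{X}.
$$

The quadratic transformation of the hypergeometric function brings (14) to the form

$$
K_{m,u}=\frac{(u)_m}{2^m\,m!}\,X^{m/2}\sqrt{1+X}\;{}_2F_1\!\left(\frac{m+2-u}2,\frac{m+1+u}2;m+1;-X\right).
$$

Since $d\rho=dX/(4\sqrt{1+X})$, the integral is a Mellin transform of ${}_2F_1$ [12, 7.511]. Applying the duplication formula to $(u)_m$, we find

$$
c_m(s)=\frac{m}{2u(1-u)}\,\frac{\Gamma(1-u/2)\,\Gamma\big((m+u)/2\big)}{\Gamma(u/2)\,\Gamma\big(1+(m-u)/2\big)},\qquad u=\tfrac12-is. \tag{26}
$$

For example, $c_2=1/[(1-u)(2-u)]$. By (20) and (24), $\int e^{-im\chi}F\,d\chi=c_{|m|}(0)\,\Phi_m$ for $m\ne0$, which is (7).

### 3.4. The profile does not vanish

All $c_m(0)$ are positive, so $F\equiv0$ would require $\Phi$ to be constant. In terms of homogeneous functions, this means $\eta_{1/2}=Q^{-1/2}$ with the positive definite quadratic form $Q({\bf y})\propto|C_l{\bf y}|^2$. We exclude this for every such $Q$.

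In model I write ${\bf y}=(y,p)$. By Itô's formula, the eigenvalue equation is

$$
\left(\tfrac12W^2y^2\partial_p^2+p\,\partial_y-{\cal E}y\,\partial_p+\kappa\right)\eta_{1/2}=0. \tag{27}
$$

Substitute $Q^{-1/2}$ and multiply by $Q^{5/2}$. Every term becomes a polynomial divisible by $Q$, except $\frac38W^2y^2(\partial_pQ)^2$. This term is a nonzero product of real linear forms, so it cannot be divisible by a positive definite form. This is a contradiction.

In model II take ${\bf y}=(1,x)$, so that $h^{-1}{\bf y}=(t-x,1)$. The eigenvalue equation becomes

$$
\left\langle[(x-t-a_1)^2+b_1^2]^{-1/2}\right\rangle=c\,[(x-a_2)^2+b_2^2]^{-1/2} \tag{28}
$$

with real $a_1,a_2$ and positive $b_1,b_2,c$. Integration over $|x|<R$ gives

$$
2\ln(2R/b_1)=2c\ln(2R/b_2)+o(1),\qquad R\to\infty.
$$

The limit may be taken under the average, because a shift by $t$ changes the integral by at most $|t|/b_1$. Thus $c=1$ and $b_1=b_2$. At $x=a_2$ the right side of (28) then equals $1/b_1$. The left side is strictly smaller, since $t$ has a density. This contradiction completes the proof of A.

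## 4. Absence of phase transitions for white noise

In model I the point $z$ has a bounded density with respect to $d\rho\,d\chi$ for every $L>0$ (Appendix). This density and $\Psi_f$ both belong to $L^2$, so (19) holds for $\Psi_f$ by the Plancherel identity. For every $L>0$ and $m\ne0$ we obtain the exact formula

$$
\langle e^{-im\chi}\rangle=(e^{-im\alpha},H_{L,1})+\int_{-\infty}^\infty c_{|m|}(s)\,(e^{-im\alpha},H_{L,1/2+is})\,s\tanh\pi s\;ds. \tag{29}
$$

It expresses $P_L(\chi)$ through the functions (13), whose evolution involves a single angular variable.

To estimate the remainder in (6), write $H_{L,u}=B_uA_u^{L-1}\pi_u(C_r)1$ with $B_u=\pi_u(C_l)A_u$. The Appendix shows that, for $0\le{\rm Re}\,u\le1$ and every $k$,

$$
|(e^{-im\alpha},B_uf)|\le C_k\,|m|^{-k}(1+|u|)^{-k}\,\|f\|. \tag{30}
$$

The Fourier coefficients of the remainders in (17) and (23) therefore carry the same decreasing factor. So do those of $\Phi^{(u)}=e^{-\Lambda(u)}B_u\Pi_u\pi_u(C_r)1$, in a complex neighborhood of $u=1/2$. Also $|c_m(s)|\le Cm$ for $|{\rm Im}\,s|\le1/4$, by (15) and the inequality $1-|z|^m\le m\tau$.

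In the Laplace expansion of (29) the term linear in $s$ drops out by parity. Hence

$$
\int e^{-im\chi}(P_L-P_\infty)\,d\chi=\omega_L\left[c_{|m|}(0)\,\Phi_m+O(|m|^{-k}/L)\right]
$$

for every $k$, uniformly in $m$. Summation over $m$ proves (6) with a uniform remainder $O(1/L)$, and the same holds for every derivative in $\chi$.

We turn to the dependence on energy. A change of ${\cal E}$ amounts to adding a drift to $B$. The Cameron–Martin formula gives

$$
A_u({\cal E})=\left\langle\pi_u\big(g_1|_{{\cal E}=0}\big)\exp\left(-\frac{{\cal E}B(1)}W-\frac{{\cal E}^2}{2W^2}\right)\right\rangle. \tag{31}
$$

All moments of $\|g_1\|$ are finite, so this operator is an entire function of $(u,{\cal E})$. In model II with Gaussian disorder the same follows directly from the density of $t_n$. A simple isolated eigenvalue and its projector depend analytically on parameters [15]. Thus, for fixed contacts, $\kappa$, $\sigma$, $\Phi_m$ and $P_\infty$ are analytic at every real energy. The constants $\kappa$ and $\sigma$ do not depend on the contacts at all.

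For the phase $\psi$, note that $T^{-1}0=-|z|e^{i\psi}$. The matrix $g_L^{-1}$ has the same distribution as $Sg_LS$, where $S={\rm diag}(1,-1)$ in model I and $S$ interchanges the two coordinates in model II. Conjugation by $S$ reflects the disc in a diameter. Up to a shift and a change of sign, $\psi$ is therefore distributed as the phase $\chi$ of the same system with other contacts. This completes the proof of B. It concerns the real phase $\psi$ in (1). The complex "internal" phase of [2,3] is defined differently and is not considered here.

We can now locate the two points at which the derivation of (3) fails.

First, $\chi$ and $\rho$ are dependent for all sufficiently large $L$. If they were independent along a sequence $L\to\infty$, then (20) would give $p_*=R(\rho)P_\infty(\chi)$. Since $p_*$ is continuous and positive at $z=0$, it would then not depend on $\chi$. But its harmonics are $\Phi_mK_{|m|,1/2}(\rho)$, and $\Phi$ is not constant.

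Second, the log-normal law does not give the correct negative moments. In [3], $\tilde\kappa_1$ and $\tilde\kappa_2$ are the decay rates of $\langle\rho^{-1}\rangle$ and $\langle\rho^{-2}\rangle$, cut off at $\rho\sim1$. Equations (15) and (20) give, in agreement with [8,9],

$$
\langle(1+\rho)^{-a}\rangle\sim\omega_L\,\Phi_0\,\frac{\Gamma^2(a-1/2)}{\Gamma^2(a)},\qquad a>1/2. \tag{32}
$$

Both rates are thus equal to $\kappa$ at every energy. Moreover, $K_{0,1/2}\ge\tau^{1/2}/2$, so Jensen's inequality gives $\kappa\le v/2$. The value $\tilde\kappa_1=v-D$ violates this bound throughout the region $v>2D$.

## 5. Phase transition at the Lifshitz boundary

Consider model II with $w<\infty$. For $a>0$ and any $E$, define

$$
k_a(E)=\lim_{L\to\infty}\left[-\frac1L\ln\langle\|g_L\|^{-2a}\rangle\right]=\inf_L\left[-\frac1L\ln\langle\|g_L\|^{-2a}\rangle\right]. \tag{33}
$$

The limit equals the infimum by subadditivity. Consequently $k_a$ is upper semicontinuous in $E$. It is also finite, concave and nondecreasing in $a$.

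For $E\ge E_c$ all $t_n\ge2$, and the maps $h_n(x)=1/(t_n-x)$ preserve $[0,1]$. The lower row of $g_L$ is $(-Y_{L-1},Y_L)$, where

$$
Y_n=t_nY_{n-1}-Y_{n-2},\quad Y_0=1,\quad Y_{-1}=0,\qquad Y_n/Y_{n-1}\ge t_n-1\ge1. \tag{34}
$$

The upper row is $(-Y_{L-1}g_{L-1}(0),\,Y_Lg_L(0))$. Therefore $Y_L\le\|g_L\|\le2Y_L$.

### 5.1. Relaxation outside the spectrum

Let $E>E_c$ and $q=1/(E-w-1)<1$. On $[0,1]$ one has $0<h_n'\le q^2$, so the limit $\xi=\lim_nh_{L+1}\cdots h_n(0)$ exists. It lies in $[1/(E+w),q]$ and is independent of $g_L$.

Let $x_0=C_r(i)$ be the point of the upper half-plane that represents the right contact. Then $\chi=\Theta(g_L(x_0))$, where $\Theta$ is the argument of the Möbius map from the half-plane to the disc defined by the left contact. For real $x$,

$$
\Theta(x+\epsilon)=\Theta(x)+\Theta'(x)\,{\rm Re}\,\epsilon+O(|\epsilon|^2),\qquad \Theta'(x)>0.
$$

Put $\beta_L=Y_{L-1}/Y_L=h_L\cdots h_1(0)\le q$. Direct calculation gives $g_L'(\xi)=Y_L^{-2}(1-\beta_L\xi)^{-2}$ and

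$$
g_L(x_0)-g_L(\xi)=g_L'(\xi)\,J(\beta_L,\xi),\qquad J(\beta,\xi)=(1-\beta\xi)^2\left[\frac{x_0}{1-\beta x_0}-\frac\xi{1-\beta\xi}\right]. \tag{35}
$$

The function $J$ is bounded and Lipschitz in $\beta$, locally uniformly in $x_0$. Hence the limiting phase is $\chi_\infty=\Theta(g_L(\xi))$, and $\chi-\chi_\infty=O(Y_L^{-2})$. For $f\in C^2$ and $j=(f\circ\Theta)'$,

$$
\langle f(\chi)-f(\chi_\infty)\rangle=\big\langle j(g_L(\xi))\,g_L'(\xi)\,{\rm Re}\,J(\beta_L,\xi)\big\rangle+O\big(q^{2L}\langle Y_L^{-2}\rangle\big). \tag{36}
$$

Introduce the operator ${\cal R}j(x)=\langle h'(x)\,j(h(x))\rangle$ on $C[0,1]$. If $\ln j$ has Lipschitz constant at most $c$, then $\ln{\cal R}j$ has Lipschitz constant at most $2q+q^2c$, which is smaller than $c$ for large $c$. This is the cone condition of the Ruelle–Perron–Frobenius theorem [16]. The theorem provides a positive continuous function $\zeta$ and a probability measure $\nu$ such that, for every continuous $j$,

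$$
e^{k_1n}\,{\cal R}^nj\to\nu(j)\,\zeta\quad\text{uniformly on }[0,1]. \tag{37}
$$

The eigenvalue is $e^{-k_1}$ because ${\cal R}^n1(0)=\langle Y_n^{-2}\rangle$.

In (36) replace $\beta_L$ by $h_L\cdots h_{L-N+1}(0)$, which involves only the last $N$ sites. The error is $O(q^{2N}e^{-k_1L})$. Averaging over the first $L-N$ sites now produces ${\cal R}^{L-N}j$. By (37), the modified average multiplied by $e^{k_1L}$ tends to $\nu(j)\,b_N$, where

$$
b_N(x_0)=e^{k_1N}\big\langle\zeta(g_N(\xi))\,g_N'(\xi)\,{\rm Re}\,J(\beta_N,\xi)\big\rangle. \tag{38}
$$

The same error estimate, applied with $j=1$, shows that $b_N$ converges locally uniformly to a function $b(x_0)$. This proves (8), with $\kappa_g=k_1$ and $G$ the image of $\Theta'\nu$ under $\Theta$.

Each $b_N$ is harmonic in $x_0$, so $b$ is harmonic. For ${\rm Re}\,x_0\le0$, Eq. (35) gives ${\rm Re}\,J\le-(1-q^2)^2/(E+w)$. The positive weight multiplying ${\rm Re}\,J$ in (38) has mean $\langle\zeta(\xi)\rangle$ for all $N$. Thus $b<0$ in this quadrant, and the zeros of $b$ form a set of measure zero. For every contact, including the exceptional ones, $\|P_L-P_\infty\|_*=O(e^{-\kappa_gL})$.

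### 5.2. The jump

We first find the limit from inside. One has $(1,A_{1/2}^n1)=\langle K_{0,1/2}\rangle$, with $\rho$ referring to $g_n$. The logarithmic singularity of the hypergeometric function in (14) gives

$$
\|g\|^{-1}\le K_{0,1/2}\le C\,(1+\ln\|g\|)\,\|g\|^{-1}.
$$

Since $\ln\|g_n\|\le Cn$, the sequence $(1,A_{1/2}^n1)$ has decay rate $k_{1/2}$.

The operator $A_{1/2}^3$ is compact at every energy (Appendix). Let $r$ be the spectral radius of $A_{1/2}$, and let $f$ be an eigenfunction whose eigenvalue has modulus $r$. Then

$$
r^n(1,|f|)\le\|f\|\,(1,A_{1/2}^n1)\le\|f\|\,\|A_{1/2}^n\|.
$$

Hence $r=e^{-k_{1/2}}$ for all $E$.

The operator $A_{1/2}$ is norm-continuous in $E$, because translation of the density of $V_n$ is continuous in $L^1$. The spectral radius is continuous on compact operators, so

$$
\kappa(E_c-0)=k_{1/2}(E_c).
$$

For $E\ge E_c$ the ratios $Y_n/Y_{n-1}$ increase with $E$, so $k_1$ is nondecreasing there. Together with upper semicontinuity, this gives

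$$
\kappa_g(E_c+0)=k_1(E_c).
$$

At $E=E_c$, Eq. (34) implies $k_a\ge-\ln\langle(1+w-V_n)^{-2a}\rangle$. The right side tends to infinity with $a$, because $V_n<w$ with probability one. A concave, nondecreasing and unbounded function is strictly increasing. Therefore $k_1(E_c)>k_{1/2}(E_c)$, which is the inequality in (9).

To evaluate the jump at weak disorder, put $E_c=2\cosh\gamma$ and $Z_n=Y_n-e^{-\gamma}Y_{n-1}$. By (34), $(1-e^{-\gamma})Y_n\le Z_n\le Y_n$, and

$$
Z_n=e^\gamma Z_{n-1}(1-V_n\vartheta_n),\qquad 0<\vartheta_n=\frac{e^{-\gamma}Y_{n-1}}{Z_{n-1}}\le\frac1{e^\gamma-1}\le w^{-1/2}.
$$

The quantity $\vartheta_n$ depends only on the preceding sites, and $|V_n\vartheta_n|\le\sqrt w$. Since $\langle V_n\rangle=0$, the average of $(1-V_n\vartheta_n)^{-2a}$ over $V_n$ is $1+O(w)$, uniformly in the preceding sites. Thus $k_a(E_c)=2a\gamma+O(w)$, that is,

$$
\kappa(E_c-0)=\sqrt w+O(w),\qquad \kappa_g(E_c+0)=2\sqrt w+O(w). \tag{39}
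$$

This completes the proof of C.

For a fixed shape of the distribution of $V_n$, the boundary lies at a reduced energy $|{\cal E}|/W^{4/3}\sim w^{-1/3}$. It moves to infinity in the white-noise limit, consistently with B.

## 6. Possibilities of observation in single-mode waveguides

In a lossless single-mode waveguide, the squared frequency plays the role of energy [2,3]. Both $\chi$ and $\tau$ are determined by the complex reflection amplitude $\bar z$, so they can be measured from outside the sample.

By (23), the mean $\langle\bar z^m\rangle_L=(e^{-im\alpha},H_{L,1})$ converges to $\langle e^{-im\chi}\rangle_\infty$ with an exponent strictly larger than $\kappa$. The limiting distribution and the leading correction to it can therefore be extracted from a single ensemble of sufficiently long samples.

Equations (15) and (20) also give

$$
\langle\tau\bar z^m\rangle_L=\omega_L\left[\pi\,\frac{(1/2)_m}{m!}\,\Phi_m+o(1)\right].
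$$

Take any $m\ge1$ with $\Phi_m\ne0$; at least one exists by Sec. 3.4. Then

$$
\lim_{L\to\infty}\frac{\langle e^{-im\chi}\rangle_L-\langle e^{-im\chi}\rangle_\infty}{\langle\tau\bar z^m\rangle_L}=\frac{m!\,c_m(0)}{\pi\,(1/2)_m}. \tag{40}
$$

The right side is $16\,\Gamma^2(3/4)/[\pi\,\Gamma^2(1/4)]$ for $m=1$ and $32/(9\pi)$ for $m=2$. Inside the spectrum these numbers do not depend on the frequency, the disorder or the contacts.

## 7. Conclusion

Inside the spectrum, the distributions of both transfer-matrix phases relax according to (6), with a single leading exponent and a nonzero amplitude. For white noise this exponent is analytic in energy, and the transitions at $v=2D$ and $v=4D$ do not occur. For bounded disorder the exponent jumps at the Lifshitz boundary, where the factor $L^{-3/2}$ also disappears.

The results are asymptotic at fixed energy, and we have not estimated the length at which (6) sets in. We expect this length to be large deep in the fluctuation tail, where transparent samples are very rare, so a transient resembling (3) is not excluded there. Absorption, discrete disorder distributions and the relaxation exactly at $E=E_c$ are not treated.

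## Appendix. Spectral properties of the operators $A_u$

All moments of $\|g_L\|$ are finite, uniformly on bounded intervals of $L$, and $\|\pi_u(g)\|\le\|g\|^{2|{\rm Re}\,u|}$. Hence $A_u$ is an entire function of $u$.

**Existence of a density.** In model II, three entries of $h_1h_2h_3$ are $-t_2$, $t_2t_3-1$ and $1-t_1t_2$. For $t_2\ne0$ they are local coordinates on the group and determine $t_1,t_2,t_3$ smoothly. Thus $g_3$ has a density with respect to Haar measure, at any energy.

In model I the distribution of $g_L$ satisfies

$$
\partial_Lp=(X_0+\tfrac12X_1^2)\,p, \tag{A.1}
$$

where $X_0$ and $X_1$ act as left-invariant vector fields. The matrices $X_1$, $[X_0,X_1]$ and $[X_0,[X_0,X_1]]$ span the Lie algebra. By Hörmander's theorem [17], every generalized solution of (A.1) is then smooth.

Take a small interval $I$ around $L>0$ and a bounded neighborhood $U$ of the identity. The solutions of (A.1) form a closed subspace of $L^1(I\times U)$. By the closed graph theorem, its inclusion in $C^\infty$ is continuous. Apply this to the left translates of $p$. For any left-invariant differential operator ${\cal D}$, we get

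$$
|{\cal D}p_L(g)|\le C_{\cal D}\int_I{\rm Prob}(g_t\in gU)\,dt.
$$

In particular, $p_L$ is bounded. Integration over $g$ gives

$$
\int\|g\|^k\,|{\cal D}p_L(g)|\,dg<\infty\quad\text{for all }k. \tag{A.2}
$$

Right-invariant derivatives are combinations of left-invariant ones with polynomial coefficients, so (A.2) holds for them too.

**Compactness and large $s$.** Write $\pi_u[p]=\int p(g)\pi_u(g)\,dg$, and let $p$ satisfy (A.2). Rotation of the circle corresponds to left translation of $p$, and the Casimir operator $\Omega$ acts in $\pi_u$ as the scalar $u(u-1)$. Therefore

$$
\partial_\alpha\,\pi_u[p]=\pi_u[{\cal D}_0p],\qquad u(u-1)\,\pi_u[p]=\pi_u[\Omega p], \tag{A.3}
$$

where ${\cal D}_0$ is a right-invariant field. Iterating (A.3) for the density of $C_lg_1$ proves (30).

The first identity in (A.3) makes $\pi_u[p]$ compact, by the Arzelà–Ascoli theorem. The second gives $\|\pi_{1/2+is}[p]\|\to0$ as $|s|\to\infty$. Both properties pass to any density with finite moments, by approximation in $L^1(\|g\|^kdg)$ with smooth compactly supported functions. They hold, therefore, for $A_u^N$ with $N\ge3$ in both models.

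**Positivity.** Let the energy be as in statement A. The support of the disorder contains constant potentials for which the wave propagates, with wave numbers $k$ filling an interval. The corresponding matrices lie in the support of $g_N$. In model I this follows because the substitution $\tilde p=y'-WBy$ makes $g_N$ a continuous function of the Brownian path.

Over a length $N$, such a potential turns any direction through an angle of magnitude $kN+O(1)$, which depends continuously on $k$. For large $N$, the point $g_N^{-1}\alpha$ therefore has the whole circle as its support, for every $\alpha$. Hence, for real $u$, the compact operator $A_u^N$ maps nonzero nonnegative functions to strictly positive ones.

By the Krein–Rutman theorem [18], the spectral radius of such an operator is an algebraically simple eigenvalue, with a positive eigenfunction and an eigenmeasure of full support. All other eigenvalues are smaller in modulus. These properties pass to $A_u$, which commutes with $A_u^N$. In model I, commutation and continuity also give $A_u^L\Pi_u=e^{L\Lambda(u)}\Pi_u$ for noninteger $L$.

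It follows that $\Lambda(u)=\lim n^{-1}\ln\langle K_{0,u}\rangle$, with $\rho$ referring to $g_n$. So $\Lambda$ is convex, symmetric about $1/2$, and zero at $u=0$ and $u=1$.

**Strict inequalities.** For large $N$ the support of $g_N$ contains an open set, because the convolution of two densities dominates a nonzero nonnegative continuous function. Fix $\alpha$, and let $a_\vartheta$ be a hyperbolic one-parameter subgroup fixing $\alpha$. With a suitable parametrization,

$$
(a_\vartheta g)^{-1}\alpha=g^{-1}\alpha,\qquad K(a_\vartheta g0,\alpha)=e^\vartheta K(g0,\alpha). \tag{A.4}
$$

Thus $\ln K$ can be varied continuously within the support while $g^{-1}\alpha$ stays fixed.

Let $\eta=\eta_{1/2}$, and let $\ell$ be the corresponding eigenmeasure, with $\ell(\eta)=1$. Denote by ${\bf E}$ the average over $(g,\alpha)$ with the probability measure

$$
e^{\kappa N}K^{1/2}(g0,\alpha)\,\eta(g^{-1}\alpha)\;{\rm Prob}(g_N\in dg)\,\ell(d\alpha).
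$$

Under this measure $\alpha$ and $g^{-1}\alpha$ have the same distribution $\eta\ell$. Put $\phi_u=\ln(\eta_u/\eta)$. The eigenvalue equation gives

$$
{\bf E}\exp\left\{(u-\tfrac12)\ln K+\phi_u(g^{-1}\alpha)-\phi_u(\alpha)-N[\Lambda(u)+\kappa]\right\}=1.
$$

Differentiate twice at $u=1/2$, and let a dot denote $\partial_u$. The terms with $\ddot\phi$ cancel, leaving

$$
N\Lambda''(1/2)={\bf E}\left[\ln K+\dot\phi(g^{-1}\alpha)-\dot\phi(\alpha)\right]^2.
$$

By (A.4) the bracket does not vanish identically on the support. Hence $\sigma>0$, and convexity gives $\kappa>0$.

Next let $s\ne0$. Since $|A_{1/2+is}f|\le A_{1/2}|f|$, the spectral radius of $A_{1/2+is}$ is at most $e^{-\kappa}$. Suppose that $f$ is an eigenfunction whose eigenvalue has exactly this modulus. The nonnegative function $e^{\kappa N}A_{1/2}^N|f|-|f|$ is annihilated by $\ell$, so it vanishes, and $|f|\propto\eta$. Equality in the triangle inequality then forces $K^{is}(g0,\alpha)\,(f/\eta)(g^{-1}\alpha)$ to be independent of $g$ on the support. This contradicts (A.4). The spectral radius is therefore strictly smaller than $e^{-\kappa}$.

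**Proof of (17).** Each $s\ne0$ has a neighborhood on which $\|A^n_{1/2+is}\|\le\frac12e^{-\kappa n}$ for some fixed $n$. For all large $|s|$ this holds with $n=N$. A finite covering then gives

$$
\|A^L_{1/2+is}\|\le Ce^{-(\kappa+\delta)L},\qquad |s|\ge s_0.
$$

For $|s|\le s_0$, perturbation theory of a simple isolated eigenvalue [15] gives $A_u^L=e^{L\Lambda(u)}\Pi_u+O(e^{-(\kappa+\delta)L})$. Substituting these two estimates into (13) yields (17).
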